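\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ch}{Ch}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\s{\mathfrak s}
\def\m{\mathfrak m}
\def\z{\mathfrak z}
\def\fa{\mathfrak a}
\def\OO{\mathcal O}
\def\HH{\mathcal H}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\N{\mathbb N}

\begin{document}
\begin{abstract}
The quasi-exactly solvable cohomology classes of an arbitrary finite-dimensional Lie algebra of holomorphic vector fields, near a regular point, are shown to form a finitely generated monoid. Up to multiples, all of them come from flag varieties. This gives a necessary and sufficient condition for the quantization of cohomology in any number of variables. Conversely, every finitely generated submonoid of a complex vector space occurs, and quantization can fail for a maximal Lie algebra in three variables.
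\end{abstract}
\title[Quantization of cohomology]{Quantization of cohomology for Lie algebras of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B66, 17B56, 14L24}
\keywords{Lie algebra of vector fields, cohomology, locally finite module, quasi-exact solvability, instability}
\maketitle
\tableofcontents

\section{Introduction}
A Lie algebra of first order differential operators is called quasi-exactly solvable if it preserves a nonzero finite-dimensional space of functions. The interest in such algebras goes back to Turbiner \cite{Tur}: any polynomial in their elements has a part of its spectrum computable by linear algebra. The basic example is spanned by
\begin{equation}\label{eq:sl2}
\partial_x,\qquad x\partial_x-\tfrac p2,\qquad x^2\partial_x-px.
\end{equation}
The parameter $p\in\C$ is a cohomology class of the underlying Lie algebra of vector fields, and an invariant finite-dimensional space exists only when $p$ is a non-negative integer.

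Gonz\'alez-L\'opez, Kamran and Olver classified the Lie algebras of first order operators in two complex variables \cite{GKO1,GKO2} and found, case by case, that quasi-exact solvability always confines the cohomology class to a discrete set. They called this phenomenon the \emph{quantization of cohomology}. For the maximal planar algebras it was interpreted in \cite{GHKO} by means of line bundles on compact surfaces. This left the problem of explaining the phenomenon and determining its extent in an arbitrary number of variables, where no classification is available.

The closest earlier work is due to Milson \cite{Mil}, who developed the local theory of transitive algebras, and to Milson and Richter \cite{MR}. The latter showed that quantization can fail. They also proved that, for a semisimple Lie algebra acting transitively, the quasi-exactly solvable classes form a semigroup inside a finitely generated abelian group, and gave conditions on the isotropy algebra under which this group is discrete. Further instances of quantization in three variables were found in \cite{FB}.

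We solve the problem for every finite-dimensional Lie algebra $\g$ of holomorphic vector fields near a point where its orbits have constant dimension. Neither semisimplicity nor transitivity is assumed. Singular points of the action are not considered.

Our first main result, Theorem \ref{thm:main}, states that the quasi-exactly solvable classes form a \emph{finitely generated monoid} $Q(\g)$. This is stronger than being contained in a finitely generated group, since a submonoid of $\Z^2$ need not be finitely generated. Moreover, there is an explicit finite set of \emph{basic} classes, read off from the maximal parabolic subalgebras containing the isotropy algebra, such that every element of $Q(\g)$ has a multiple which is a sum of basic classes. Thus an interpretation by line bundles on compact varieties persists in all dimensions, even when quantization does not. The main tool is the theory of unstable vectors of Kempf \cite{Kem} and Ramanan--Ramanathan \cite{RR}.

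Our second main result, Theorem \ref{thm:discrete}, says exactly when $Q(\g)$ lies in a lattice and exactly when it has no accumulation points. For transitive algebras the first property amounts to the rationality of a single subspace (Theorem \ref{thm:transitive}). It follows that quantization holds for all primitive algebras, and we obtain a proof of the planar theorem which uses no classification (Corollary \ref{cor:cases}). Finally, Theorem \ref{thm:converse} shows that finite generation is the only general restriction on $Q(\g)$, and that the quantization observed for maximal algebras in the plane does not extend to maximal algebras in three variables.

The paper is organized as follows. Section \ref{sec:notation} fixes the notation. Section \ref{sec:locfin} translates the problem into one about eigenvectors of the isotropy algebra. Finite generation is proved in Section \ref{sec:fg}. Section \ref{sec:discrete} contains the criteria for quantization and the examples.

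\section{Notation and conventions}\label{sec:notation}
We write $\N$ for the set of non-negative integers. Let $M$ be the germ of a complex manifold and $\OO$ its ring of holomorphic functions. Throughout, $\g\subset\Der\OO$ is a finite-dimensional complex Lie algebra whose orbits have constant dimension $n$. By the Frobenius theorem there are coordinates $(x,y)$, with $x\in\C^n$, in which the orbits are given by $y=\mathrm{const}$. Let $T$ be the transversal $x=0$, let $R=\C\{y\}$ be its ring of functions and let $F$ be the field of fractions of $R$. The algebra $\g$ is \emph{transitive} if $T$ is a point; in that case $R=F=\C$.

The \emph{isotropy algebra} $\h\subset\g\otimes R$ consists of the germs $\xi\colon T\to\g$ such that the vector field $\xi(y)$ vanishes at $(0,y)$. It is a Lie algebra over $R$ and a direct summand of $\g\otimes R$ of corank $n$. A \emph{character} of $\h$ is an $R$-linear map $\h\to R$ vanishing on brackets. The space of characters is denoted by $\Ch(\h)$.

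Put $\s=\g/\rad\g$, and let $S$ be the simply connected semisimple group with Lie algebra $\s$. Its fundamental representations are $V_1,\dots,V_l$. A subscript $F$ indicates extension of scalars. A line in $(V_i)_F$ is \emph{extremal} if it is a translate of the highest weight line by an element of $S(F)$.

A class in $H^1(\g,\OO/\C)$ is represented by a linear map $\eta\colon\g\to\OO$ such that the operators $X+\eta(X)$, together with the constants, span a Lie algebra. Changing the representative conjugates this algebra by an invertible function. The class is \emph{quasi-exactly solvable} if the algebra preserves a nonzero finite-dimensional subspace of $\OO$. We denote the set of such classes by $Q(\g)$. Nothing is lost by allowing only constants as operators of order zero, since multiplication by a non-constant function has no eigenvectors in $\OO$. We put
\[
\HH(\g)=\operatorname{coker}\bigl(H^1(\g,\C)\to H^1(\g,\OO)\bigr)\subset H^1(\g,\OO/\C).
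\]

\section{Cocycles, isotropy characters and locally finite functions}\label{sec:locfin}
For transitive algebras the results of this section are forms of Shapiro's lemma and of Frobenius reciprocity, cf.\ \cite{Bla,Mil}. We give the proofs since we need them with parameters.

\subsection{Cocycles and characters}
Let $G$ be the local Lie group of $\g$, acting on $M$ on the right. For $X\in\g$ let $X^L$ and $X^R$ be the corresponding left and right invariant vector fields on $G$. The map
\[
\pi\colon T\times G\to M,\qquad \pi(y,g)=(0,y)\cdot g,
\]
is a submersion carrying $X^L$ to $X$. The fields $\xi^R$, $\xi\in\h$, are tangent to its fibres and, by a dimension count, span their tangent spaces. They commute with all $X^L$. We identify $\OO$ with the ring of germs on $T\times G$ killed by all $\xi^R$. More generally, for $\chi\in\Ch(\h)$ we set
\[
\OO_\chi=\{\varphi:\ \xi^R\varphi=\chi(\xi)\varphi\text{ for all }\xi\in\h\}.
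\]
This is a $\g$-module through the operators $X^L$.

A cocycle $\eta\colon\g\to\OO$ determines a map $\chi_\eta\colon\h\to R$ by $\chi_\eta(\xi)(y)=\eta(\xi(y))(0,y)$. It is a character, because $\eta([X,Y])=X\eta(Y)-Y\eta(X)$ vanishes at every common zero of $X$ and $Y$.

\begin{prop}\label{prop:shapiro}
The assignment $\eta\mapsto\chi_\eta$ induces an isomorphism $H^1(\g,\OO)\cong\Ch(\h)$. The space $\OO$ with the action $X+\eta(X)$ is isomorphic to $\OO_{\chi_\eta}$.
\end{prop}
\begin{proof}
The cocycle condition says that $X^L\mapsto\eta(X)$ is a closed $1$-form along $G$. Hence there is a germ $\psi$ on $T\times G$ with $X^L\psi=\eta(X)$. We have $X^L\xi^R\psi=\xi^R\eta(X)=0$, so $\xi^R\psi$ does not depend on $g$. At $g=1$ the fields $\xi^R$ and $\xi^L$ agree, and so $\xi^R\psi=\chi_\eta(\xi)$. Therefore $f\mapsto e^\psi f$ is the required isomorphism of modules. If $\chi_\eta=0$, then $\psi\in\OO$ and $\eta$ is a coboundary. Conversely, the character of a coboundary is zero.

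Now let $\chi$ be any character. Then $\xi^R\mapsto\chi(\xi)$ is a closed $1$-form along the fibres of $\pi$, so there is a germ $\psi$ with $\xi^R\psi=\chi(\xi)$. The functions $\eta(X)=X^L\psi$ are killed by all $\xi^R$. They form a cocycle with values in $\OO$, and $\chi_\eta=\chi$.
\end{proof}

From now on we identify $\HH(\g)$ with the quotient of $\Ch(\h)$ by the restrictions of characters of $\g$.

\subsection{Finite-dimensional modules}
The locally finite part of $\OO_\chi$ consists of matrix coefficients.

\begin{lem}\label{lem:frobenius}
Let $E$ be a finite-dimensional $\g$-module. Then $\Hom_\g(E,\OO_\chi)$ is isomorphic to the space of $R$-linear maps $\ell\colon E\otimes R\to R$ such that $\ell\circ\xi=\chi(\xi)\ell$ for all $\xi\in\h$.
\end{lem}
\begin{proof}
Given $\ell$, send $e\in E$ to the function $(y,g)\mapsto\ell(ge)(y)$. This map is $\g$-linear and takes values in $\OO_\chi$. Given a $\g$-linear map $j\colon E\to\OO_\chi$, let $\ell(e)$ be the restriction of $j(e)$ to $g=1$. Since $\xi^R=\xi^L$ at $g=1$, this $\ell$ has the stated property. The constructions are mutually inverse because a holomorphic germ is determined by the restrictions to $g=1$ of its iterated derivatives along the fields $X^L$.
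\end{proof}

The algebra $\h$ acts on $V_F$, for any finite-dimensional $\s$-module $V$, through its projection to $\s_F$.

\begin{prop}\label{prop:eigen}
The set $Q(\g)$ is contained in $\HH(\g)$. It consists of the classes of those $\chi\in\Ch(\h)$ for which there are a finite-dimensional $\s$-module $V$ and a nonzero $v\in V_F$ with
\begin{equation}\label{eq:eigen}
\xi v=-\chi(\xi)v\qquad\text{for all }\xi\in\h.
\end{equation}
\end{prop}
\begin{proof}
Suppose that the operators $D_X=X+\eta(X)$ preserve a finite-dimensional space $E\neq0$. Subtracting from $\eta(X)$ a constant depending linearly on $X$, we may assume that each $D_X$ has trace zero on $E$. The constant $[D_X,D_Y]-D_{[X,Y]}$ then has trace zero, so it vanishes. Thus $\eta$ is a cocycle with values in $\OO$, and its class lies in $\HH(\g)$.

Replace $E$ by a simple submodule. By the theorems of Lie and Levi, $E$ is the tensor product of an $\s$-module and a character of $\g$. After subtracting this character from $\eta$, which does not change the class in $\HH(\g)$, the space $E$ is an $\s$-module. Lemma \ref{lem:frobenius} now gives a nonzero vector in $E^*\otimes R$ satisfying \eqref{eq:eigen} for $\chi=\chi_\eta$.

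Conversely, given $v$ as in \eqref{eq:eigen}, we may clear denominators and assume that $v\in V\otimes R$. By Lemma \ref{lem:frobenius} it defines a nonzero map $V^*\to\OO_\chi$, whose image is the required submodule.
\end{proof}

\section{Quantization I: finite generation}\label{sec:fg}

\subsection{The algebraic hull of the isotropy algebra}
Let $H$ be the smallest algebraic $F$-subgroup of $S_F$ whose Lie algebra contains the image of $\h$, cf.\ \cite[\S7]{Bor}. It is connected. Let $\Lambda$ be the group of characters of $H$ defined over $F$, written additively. It is free abelian of rank at most $l$. We denote by $\Lambda^+\subset\Lambda$ the set of characters by which $H$ acts on stable lines in the spaces $V_F$, where $V$ runs through the finite-dimensional $\s$-modules. Taking tensor products shows that $\Lambda^+$ is a monoid.

\begin{lem}\label{lem:delta}
The monoid $\Lambda^+$ generates the group $\Lambda$. For $\alpha\in\Lambda$, the pullback of $-d\alpha$ to $\h$ takes values in $R$. The resulting homomorphism $\delta\colon\Lambda\to\HH(\g)$ satisfies $\delta(\Lambda^+)=Q(\g)$.
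\end{lem}
\begin{proof}
Since $F[H]$ is a quotient of $F[S]$, any $\alpha\in\Lambda$ is the character of a quotient $W/W'$, where $W'\subset W$ are $H$-stable subspaces of some $V_F$. Then $\alpha$ is the difference of the characters of $\det W$ and $\det W'$, which are lines in exterior powers of $V_F$. This proves the first claim.

If $\alpha\in\Lambda^+$ and $\xi\in\h$, then $d\alpha(\xi)\in F$ is an eigenvalue of a matrix with entries in $R$. It lies in $R$ because $R$ is integrally closed. This gives the second claim.

The stabilizer of a line in $V_F$ is an algebraic subgroup whose Lie algebra is the stabilizer of that line in $\s_F$. By the minimality of $H$, a line is stable under $\h$ if and only if it is stable under $H$. The last claim now follows from Proposition \ref{prop:eigen}.
\end{proof}

\begin{defi}
Let $B\subset\Lambda^+$ be the set of characters by which $H$ acts on the $H$-stable extremal lines in $(V_1)_F,\dots,(V_l)_F$. The elements of $\delta(B)\subset\HH(\g)$ are called the \emph{basic classes} of $\g$.
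\end{defi}

The set $B$ has at most $\sum_i\dim V_i$ elements, since eigenvectors with distinct characters are linearly independent. The basic classes can be found without computing $H$: they are the classes of the characters $\chi$ in \eqref{eq:eigen} for which $v$ spans an extremal line.

\begin{rem}\label{rem:flag}
Suppose that $\g$ is transitive. An $\h$-stable extremal line is the same as a maximal parabolic subgroup $P\subset S$ whose Lie algebra contains the image of $\h$. It determines a $\g$-equivariant map from $M$ to the flag variety $P\backslash S$. The corresponding basic class describes the action of $\g$ on the pullback of the ample generator of the Picard group of $P\backslash S$.
\end{rem}

\subsection{Unstable vectors}
Let $\overline F$ be an algebraic closure of $F$. A vector $v\in V_F$ is \emph{unstable} if the closure of its orbit under $S(\overline F)$ contains $0$. A cocharacter $\lambda$ of $S_F$ determines a parabolic subgroup $P(\lambda)$, whose Lie algebra is the sum of the non-negative weight spaces of $\lambda$. This subgroup preserves the filtration of $V_F$ by the sums $V_{\geq m}$ of the weight spaces of weight at least $m$. We identify rational characters and cocharacters of a maximal torus by means of the Killing form.

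The following result combines \cite[Theorems 3.4 and 4.2]{Kem} with \cite[Proposition 1.12]{RR}.

\begin{theorem}[Kempf, Ramanan--Ramanathan]\label{thm:kempf}
Let $v\in V_F$ be nonzero and unstable. There are a cocharacter $\lambda$ defined over $F$ and an integer $m>0$, with $v\in V_{\geq m}$, such that the following statements hold over $\overline F$.
\begin{enumerate}
\item The stabilizer of the line spanned by $v$ is contained in $P(\lambda)$.
\item There are a homogeneous polynomial $f$ of degree $d>0$ on $V_{\geq m}/V_{\geq m+1}$ and a character $\omega$ of $P(\lambda)$ such that $f(v)\neq0$ and $f(gw)=\omega(g)f(w)$ for $g\in P(\lambda)$. On a maximal torus containing $\lambda$, the character $\omega$ is a positive multiple of $\lambda$.
\end{enumerate}
\end{theorem}

Here $\lambda$ is an optimal destabilizing cocharacter. Statement (1) holds for the line, and not only for the vector, because the optimal parabolic subgroup is unique, is its own normalizer, and does not change when $v$ is rescaled.

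The idea of trading an unstable vector for a highest weight vector goes back to Bogomolov \cite{Bog}. We need it in a form that keeps track of the character.

\begin{prop}\label{prop:multiple}
Every $\alpha\in\Lambda^+$ has a positive multiple in $\N B$.
\end{prop}
\begin{proof}
We may assume that $\alpha\neq0$. Let $v\in V_F$ be an eigenvector of $H$ with character $\alpha$. As $H$ is connected, $\alpha$ maps $H(\overline F)$ onto $\overline F^{\times}$, so $v$ is unstable. Apply Theorem \ref{thm:kempf}. By (1) we have $H\subset P(\lambda)$, and by (2), for $h\in H(\overline F)$,
\[
\alpha(h)^df(v)=f(hv)=\omega(h)f(v).
\]
Hence the restriction of $\omega$ to $H$ is $d$ times $\alpha$.

The group $S_F$ is split, so $\lambda$ is conjugate under $S(F)$ to a dominant cocharacter of the standard maximal torus. Use the correspondingly conjugated torus and Borel subgroup, and let $\omega_1,\dots,\omega_l$ be the fundamental weights. Since $\omega$ is a positive multiple of $\lambda$, we have $\omega=\sum n_i\omega_i$ with $n_i\in\N$, and $n_i>0$ only if the $i$th simple root is not orthogonal to $\lambda$. For such $i$ the group $P(\lambda)$ stabilizes the highest weight line in $(V_i)_F$ and acts on it by $\omega_i$. This line is extremal and stable under $H$, so $\omega_i|_H\in B$. Thus $\omega|_H\in\N B$.
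\end{proof}

\begin{theorem}\label{thm:main}
Let $b_1,\dots,b_r$ be the basic classes of $\g$.
\begin{enumerate}
\item The set $Q(\g)$ is a monoid containing $b_1,\dots,b_r$, and each of its elements has a positive multiple in $\sum\N b_i$.
\item The set $Q(\g)$ is a finite union of translates of $\sum\N b_i$. In particular, it is a finitely generated monoid.
\item The group generated by $Q(\g)$ is free abelian of rank at most the rank of $\g/\rad\g$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statements (1) and (3) follow from Lemma \ref{lem:delta} and Proposition \ref{prop:multiple}. For (2), let $C$ be the monoid of points of $\Lambda$ in the real cone spanned by $B$. By Proposition \ref{prop:multiple},
\[
\N B\subset\Lambda^+\subset C.
\]
Every element of $C$ is the sum of an element of $\N B$ and a lattice point of the compact set $\sum_{\beta\in B}[0,1]\beta$. So the monoid algebra $\C[C]$ is a finitely generated module over the noetherian ring $\C[\N B]$. Its submodule $\C[\Lambda^+]$ is therefore finitely generated too, and the generators may be taken in $\Lambda^+$. This means that $\Lambda^+$ is a finite union of translates of $\N B$. It remains to apply $\delta$.
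\end{proof}

\begin{cor}
If the image of $\h$ lies in no proper parabolic subalgebra of $\s_F$, then $Q(\g)=\{0\}$.
\end{cor}
\begin{proof}
In this case $B$ is empty.
\end{proof}

\section{Quantization II: discreteness}\label{sec:discrete}

\subsection{The general criterion}
By Theorem \ref{thm:main}, the set $Q(\g)$ spans a finite-dimensional space, which we endow with its usual topology. There are two reasonable meanings of quantization. They are different, as the subset $\N+\sqrt2\,\N$ of $\C$ shows.

\begin{defi}
The cohomology of $\g$ is \emph{quantized} if $Q(\g)$ generates a discrete group. It is \emph{weakly quantized} if $Q(\g)$ has no accumulation points.
\end{defi}

\begin{theorem}\label{thm:discrete}
Let $b_1,\dots,b_r$ be the basic classes of $\g$. Let $J$ be the set of indices $j$ for which there is a relation $\sum t_ib_i=0$ with real $t_i\geq0$ and $t_j>0$.
\begin{enumerate}
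\item The cohomology of $\g$ is quantized if and only if $\dim_\Q\sum_i\Q b_i=\dim_\R\sum_i\R b_i$.
\item It is weakly quantized if and only if $\dim_\Q\sum_{j\in J}\Q b_j=\dim_\R\sum_{j\in J}\R b_j$.
\end{enumerate}
\end{theorem}
\begin{proof}
A finitely generated subgroup of a real vector space is discrete if and only if its rank equals the dimension of its real span. By Theorem \ref{thm:main}, the group $\sum\Z b_i$ has finite index in the group generated by $Q(\g)$. This proves (1).

By Theorem \ref{thm:main}(2), we may replace $Q(\g)$ by $\sum\N b_i$ in the proof of (2). An index $j$ belongs to $J$ precisely when $b_j$ lies in the largest linear subspace of the polyhedral cone $\sum\R_{\geq0}b_i$. This subspace is a face, so there is a real linear form which vanishes on $b_j$ for $j\in J$ and is positive on all other $b_i$. Consequently, if $\sum n_ib_i$ ranges over a bounded set and $n_i\in\N$, then the coefficients $n_i$ with $i\notin J$ are bounded. If the group $\Gamma=\sum_{j\in J}\Z b_j$ is discrete, it follows that $\sum\N b_i$ meets every bounded set in finitely many points.

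For the converse, add up the relations in the definition of $J$ to obtain $\sum_{j\in J}t_jb_j=0$ with all $t_j>0$. By Dirichlet's approximation theorem, for any $\varepsilon>0$ there is an integer $N$ such that each $Nt_j$ is within $\varepsilon$ of an integer $n_j\geq1$. Then $\sum_{j\in J}n_jb_j=O(\varepsilon)$. Subtracting one $b_j$, we see that $-b_j$ lies in the closure of $\sum_{j\in J}\N b_j$. This closure therefore contains $\Gamma$. If $Q(\g)$ has no accumulation points, then it is closed and discrete, so $\Gamma$ is discrete.
\end{proof}

\subsection{Transitive Lie algebras}
In the transitive case there is no need to find the basic classes in order to decide whether the cohomology is quantized. Let $\mathfrak t=\Hom(\Lambda,\C)$ be the Lie algebra of the largest quotient torus of $H$. It has a natural rational structure, and hence a complex conjugation. Let $\fa\subset\mathfrak t$ be the image of $\h\cap[\g,\g]$.

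\begin{theorem}\label{thm:transitive}
The cohomology of a transitive Lie algebra $\g$ is quantized if and only if the subspace $\fa+\overline{\fa}$ of $\mathfrak t$ is defined over $\Q$.
\end{theorem}
\begin{proof}
A character of $\h$ extends to a character of $\g$ if and only if it vanishes on $\h\cap[\g,\g]$. So restriction embeds $\HH(\g)$ into $(\h\cap[\g,\g])^*$. By Lemma \ref{lem:delta}, the group generated by $Q(\g)$ is thereby identified with the image of $\Lambda$ in $\fa^*$. This image is discrete if and only if the kernel of $\Lambda\otimes\R\to\fa^*$ is defined over $\Q$. The complexification of that kernel is the annihilator of $\fa+\overline{\fa}$.
\end{proof}

Recall that a transitive algebra is \emph{primitive} if $\h$ is a maximal subalgebra of $\g$.

\begin{cor}\label{cor:cases}
The cohomology of $\g$ is quantized in each of the following cases:
\begin{enumerate}
\item $\g$ is transitive and the image of $\h\cap[\g,\g]$ in $\s$ is algebraic;
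\item $\g/\rad\g$ has rank at most one;
\item $\g$ is primitive;
\item $\dim M\leq2$.
\end{enumerate}
\end{cor}
\begin{proof}
In case (1) the space $\fa$ is the Lie algebra of a subtorus, and Theorem \ref{thm:transitive} applies. In case (2) the group generated by $Q(\g)$ is cyclic. In case (3) either $B$ is empty, or the image of $\h$ lies in a maximal parabolic subalgebra. It then equals this subalgebra, by maximality of $\h$, and $\Lambda$ is cyclic.

For (4), note that a connected algebraic subgroup of codimension one in a semisimple group is parabolic with quotient $\mathbb P^1$ over the algebraic closure. Its abelianization is one-dimensional. If $n\leq1$, then $H$ has codimension at most one, and so $\Lambda$ is cyclic. If $n=2$, then $\g$ is transitive, and the image $\m$ of $\h\cap[\g,\g]$ has codimension at most two in $\s$. Suppose that $\m$ differs from its algebraic hull $\m'$. Then $\m'$ has codimension at most one, so $\dim\m'/[\m',\m']\leq1$. By \cite[Corollary 7.9]{Bor} the subalgebra $[\m',\m']$ is algebraic and contained in $\m$. Hence $\m=[\m',\m']$ is algebraic, a contradiction. Thus (1) applies.
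\end{proof}

Case (1) includes the Lie algebras of transitive actions of linear algebraic groups. Case (4) is the theorem of \cite{GKO1}.

\subsection{Realization of monoids and maximal Lie algebras}
We call $\g$ \emph{maximal} if it is contained in no larger finite-dimensional subalgebra of $\Der\OO$. The following construction exploits a non-algebraic isotropy algebra, which is also the source of the counterexamples in \cite{MR}. Its purpose is to give a converse to Theorem \ref{thm:main} and to show that maximality does not restore quantization.

\begin{theorem}\label{thm:converse}
Let $b_1,\dots,b_k$ be vectors spanning a complex vector space $U$. There are a transitive Lie algebra $\g$ and an isomorphism $\HH(\g)\cong U$ carrying $Q(\g)$ onto $\sum\N b_i$. If the $b_i$ are linearly independent over $\Q$, then $\g$ can be chosen maximal.
\end{theorem}
\begin{proof}
Let $D$ be the kernel of the map $\C^k\to U$ sending the $i$th basis vector $e_i$ to $b_i$. Let $M$ be the germ of $\C^k\times D^*$ at the origin, with coordinates $(x,z)$. Let $\z=D^*$ be the space of constant vector fields on the second factor, and let $A_i\in\z$ be the restriction to $D$ of the $i$th coordinate. The $A_i$ span $\z$. We take for $\g$ the span of $\z$ and the fields
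\begin{equation}\label{eq:fields}
\partial_i,\qquad x_i\partial_i-\tfrac12A_i,\qquad x_i^2\partial_i-x_iA_i\qquad(1\leq i\leq k),
\end{equation}
where $\partial_i=\partial/\partial x_i$. Then $\g\cong\mathfrak{sl}_2^{\oplus k}\oplus\z$ is transitive, and $\h$ is spanned by the fields $x_i\partial_i$ and $x_i^2\partial_i-x_iA_i$. The characters of $\h$ are the maps $\chi_p$, $p\in\C^k$, given by
\[
\chi_p(x_i\partial_i)=-\tfrac12p_i,\qquad \chi_p(x_i^2\partial_i-x_iA_i)=0.
\]
Such a character extends to $\g$ if and only if $p\in D$. Thus $\HH(\g)=\C^k/D=U$.

We compute the sum $\OO_p^{\mathrm{fin}}$ of all finite-dimensional submodules of $\OO_{\chi_p}$. For $m\in\N^k$ let $E_m$ be the space of polynomials of degree at most $m_i$ in each $x_i$, on which the $i$th copy of $\mathfrak{sl}_2$ acts by \eqref{eq:sl2} with parameter $m_i$. Any finite-dimensional $\g$-module has the form $\bigoplus_mE_m\otimes N_m$, where the $N_m$ are $\z$-modules. Let $\ell$ be a linear form on it as in Lemma \ref{lem:frobenius}. It kills the images of the fields $x_i^2\partial_i-x_iA_i$, so its restriction to $E_m\otimes N_m$ is the tensor product of evaluation at $x=0$ and a form $\ell_m$ on $N_m$. The condition for $x_i\partial_i$ then reads
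\[
\ell_m\circ A_i=(m_i-p_i)\ell_m .
\]
If $\ell_m\neq0$, then $m-p\in D$ and $\ell_m$ is a map of $\z$-modules onto the character $m-p$. Conversely, whenever $m-p\in D$, the tensor product of $E_m$ and this character carries such a form $\ell$, unique up to a scalar. Therefore
\begin{equation}\label{eq:fin}
\OO_p^{\mathrm{fin}}\cong\bigoplus_{m\in\N^k\cap(p+D)}E_m .
\end{equation}
In particular, $Q(\g)$ is the image of $\N^k$ in $U$.

Now suppose that the $b_i$ are independent over $\Q$, that is, $D\cap\Z^k=0$. By \eqref{eq:fin} we have $\dim\OO_0^{\mathrm{fin}}=1$ and $\dim\OO_{2e_i}^{\mathrm{fin}}=3$. The $\g$-module $\Der\OO$ has the submodule $\OO\otimes\z$, which is a sum of $\dim\z$ copies of $\OO$. The quotient is $\bigoplus_i\OO\partial_i$. Taking brackets with \eqref{eq:fields} shows that its $i$th summand is a submodule isomorphic to $\OO_{\chi_{2e_i}}$. So every finite-dimensional $\g$-submodule of $\Der\OO$ has dimension at most
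\[
\dim\z+3k=\dim\g .
\]
A finite-dimensional Lie algebra containing $\g$ is such a submodule, and hence equals $\g$.
\end{proof}

\begin{example}
Take $U=\C$, $b_1=\sqrt2$ and $b_2=-1$. We obtain the maximal Lie algebra in three variables spanned by
\begin{gather*}
\partial_1,\quad \partial_2,\quad \partial_z,\quad x_1\partial_1,\quad x_2\partial_2,\quad
x_1^2\partial_1-x_1\partial_z,\quad x_2^2\partial_2-\sqrt2\,x_2\partial_z .
\end{gather*}
Here $Q(\g)=\sqrt2\,\N-\N$ is dense in the real line, so the cohomology is not even weakly quantized. By Corollary \ref{cor:cases}(4), three is the smallest number of variables in which this can happen. Replacing $\sqrt2$ by $-\sqrt2$ gives a maximal algebra whose cohomology is weakly quantized but not quantized.
\end{example}

\begin{thebibliography}{99}
\bibitem{Bla} R.~J. Blattner, \emph{Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. \textbf{144} (1969), 457--474.
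\bibitem{Bog} F.~A. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR-Izv. \textbf{13} (1979), 499--555.
\bibitem{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem{FB} M. Fortin Boisvert, \emph{Quasi-exactly solvable Schr\"odinger operators in three dimensions}, arXiv:0709.4528.
\bibitem{GHKO} A. Gonz\'alez-L\'opez, J. Hurtubise, N. Kamran and P.~J. Olver, \emph{Quantification de la cohomologie des alg\`ebres de Lie de champs de vecteurs et fibr\'es en droites sur des surfaces complexes compactes}, C. R. Acad. Sci. Paris S\'er. I \textbf{316} (1993), 1307--1312.
\bibitem{GKO1} A. Gonz\'alez-L\'opez, N. Kamran and P.~J. Olver, \emph{Quasi-exactly solvable Lie algebras of differential operators in two complex variables}, J. Phys. A \textbf{24} (1991), 3995--4008.
\bibitem{GKO2} A. Gonz\'alez-L\'opez, N. Kamran and P.~J. Olver, \emph{Lie algebras of differential operators in two complex variables}, Amer. J. Math. \textbf{114} (1992), 1163--1185.
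\bibitem{Kem} G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.
\bibitem{Mil} R. Milson, \emph{Representations of finite-dimensional Lie algebras by first-order differential operators. Some local results in the transitive case}, J. London Math. Soc. \textbf{52} (1995), 285--302.
\bibitem{MR} R. Milson and D. Richter, \emph{Quantization of cohomology in semi-simple Lie algebras}, J. Lie Theory \textbf{8} (1998), 401--414.
\bibitem{RR} S. Ramanan and A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. \textbf{36} (1984), 269--291.
\bibitem{Tur} A.~V. Turbiner, \emph{Quasi-exactly-solvable problems and $sl(2)$ algebra}, Comm. Math. Phys. \textbf{118} (1988), 467--474.
\end{thebibliography}
\end{document}
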